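\documentclass[12pt]{amsart}
\usepackage{amssymb,amscd,hyperref,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\fm}{\mathfrak m}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ke}{K_\epsilon}
\newcommand{\Kz}{K_\zeta}
\newcommand{\Kb}{\overline K_\zeta}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\sT}{\mathsf T}
\newcommand{\sK}{\mathsf K}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\im}{im}
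\DeclareMathOperator{\coker}{coker}

\title[Skein module at a central representation]{The Kauffman Bracket Skein Module\\ at a central representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
At a root of unity whose order is greater than two and not divisible by four, the Kauffman bracket skein module of a closed oriented three-manifold is a module over the unreduced coordinate ring of the character variety. It is known to be locally free of rank one away from the central characters. We treat the central characters. The skein module is invertible if and only if the first Betti number of the manifold is at most one. Otherwise its fiber at every central character has dimension exactly two. In all cases it is tied to an invertible module by a four-term exact sequence, whose end terms have one dimension for each central character. When the character variety is finite, it follows that the skein module is isomorphic to the coordinate ring, which proves a conjecture of Kitaeff.
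\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a closed connected oriented three-manifold, and let $\Kz(X)$ be its Kauffman bracket skein module at a primitive $n$-th root of unity $\zeta$. We assume throughout that $n>2$ and $4\nmid n$, and we put
$$
m=\frac{n}{\gcd(n,2)},\qquad \epsilon=\zeta^{m^2}\in\{\pm1\}.
$$
The algebra $\Ke(X)$ is the unreduced coordinate ring of the $\mathrm{SL}_2\C$-character variety of $X$ \cite{Bu,PS}, and it acts on $\Kz(X)$ by threading \cite{BW,Le1}. One would like to know this module near every maximal ideal $\fm$ of $\Ke(X)$.

Frohman, Kania-Bartoszynska and L\^e \cite{FKL} showed that the fiber $\Kz(X)/\fm\Kz(X)$ is one-dimensional at irreducible characters. Karuo and Korinman \cite{KK} extended this to all non-central characters. Farajzadeh-Tehrani, Frohman and Kania-Bartoszynska \cite{FFK} passed from fibers to localizations, proving that $\Kz(X)_\fm\cong\Ke(X)_\fm$ at irreducible characters. Kitaeff \cite{Kit} observed that their argument works at every non-central character.

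These proofs all use the Azumaya property of the skein algebra of a Heegaard surface, which fails at the central characters. Karuo and Korinman expected $\Kz(X)$ to define a line bundle there as well. They proved this when the character scheme is finite and reduced and the universal skein module is tame. In \cite{FFK} it is asked whether the localization at the trivial character of a homology sphere can have dimension greater than one. Kitaeff \cite{Kit} conjectures that it is $\C$ whenever the character variety is finite. We prove this conjecture.

\medskip
\noindent{\bf Theorem \ref{finite}.} {\em If $X$ is a rational homology sphere, then $\Kz(X)_\fm\cong\C$ at every central character $\fm$. If the character variety of $X$ is finite, then $\Kz(X)\cong\Ke(X)$ as $\Ke(X)$-modules.}
\medskip

This is a special case of our main result, which has no hypothesis on the manifold or on its character scheme.

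\medskip
\noindent{\bf Theorem \ref{main}.} {\em Let $\fm$ be a maximal ideal of $\Ke(X)$.
\begin{enumerate}
\item If $\fm$ is not central, or if $b_1(X)\le1$, then $\Kz(X)_\fm$ is free of rank one over $\Ke(X)_\fm$.
\item If $\fm$ is central and $b_1(X)\ge2$, then $\dim_\C\Kz(X)/\fm\Kz(X)=2$ and $\Kz(X)_\fm$ is not free.
\end{enumerate}
Thus $\Kz(X)$ is an invertible $\Ke(X)$-module if and only if $b_1(X)\le1$.}
\medskip

The failure in part (2) is measured by the quotient $\Kb(X)$ of $\Kz(X)$ by negligible skeins. This quotient is a sum of copies of $\C$, one at each central character.

\medskip
\noindent{\bf Theorem \ref{sequence}.} {\em There are an invertible $\Ke(X)$-module $\cL(X)$ and an exact sequence of $\Ke(X)$-modules}
$$
\Kb(X)\xrightarrow{\ a\ }\cL(X)\xrightarrow{\ b\ }\Kz(X)\longrightarrow\Kb(X)\longrightarrow0 .
$$

\begin{rem}
Korinman's preprint \cite[Theorem 1.1]{Ko} asserts that $\Kz(X)$ is a line bundle whenever the character scheme is reduced. This is incorrect. For $X=(S^1\times S^2)\#(S^1\times S^2)$ we find $\Ke(X)=\C[x,y,z]$ and $\Kz(X)\cong\C[x,y,z]\oplus\C^4$. In Section~\ref{example} we locate the step that fails and check the torsion by a separate argument.
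\end{rem}

Section~\ref{skein} reviews skein modules and computes $\Kb(X)$. Section~\ref{algebra} collects facts about the quantum group and introduces a norm map from coinvariants to invariants. Section~\ref{heegaard} constructs $\cL(X)$ from a Heegaard splitting. The exact sequence is proved in Section~\ref{exact}, and the main theorem in Section~\ref{proof}. Section~\ref{cons} gives applications and says what is left open.

Several of the ideas come from earlier work. Matrix algebras are used along a Heegaard splitting as in \cite{FKL,FFK}. The use of the stated skein module of the punctured manifold is due to Korinman \cite{Ko}, who showed that it is a line bundle on the representation scheme when that scheme is reduced. Proposition~\ref{rank} removes the reducedness assumption. The computation of $\Kb(X)$ adapts a standard surgery argument \cite{Li,Si}. Admissible skein modules \cite{CGP}, Kinnear's invertible sheaf on the character stack \cite{Kin}, and the factor $|H_1(X)|$ in the comparison of the Hennings and Reshetikhin--Turaev invariants \cite{CKS} suggested the shape of the answer, but are not used in the proofs.

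\section{Review of skein modules and negligible skeins}\label{skein}

The {\bf universal skein module} $K(Y)$ of an oriented three-manifold $Y$ is the $\Z[q^{\pm1}]$-module spanned by framed links, subject to $L_\times=qL_0+q^{-1}L_\infty$ and $L\sqcup\bigcirc=-(q^2+q^{-2})L$. Setting $q=\zeta$ gives the complex vector space $\Kz(Y)$, and extending scalars to $\Q(q)$ gives $K_q(Y)$.

The Chebyshev polynomials $T_k$ and $S_k$ satisfy $p_{k+1}=zp_k-p_{k-1}$, with $T_0=2$, $S_0=1$ and $T_1=S_1=z$. We need the identities
\begin{equation}\label{cheb}
T_m^2-4=(z^2-4)S_{m-1}^2,\qquad T_m=zS_{m-1}-2S_{m-2}.
\end{equation}
The {\bf threading map} $\tau\colon\Ke(Y)\to\Kz(Y)$ applies $T_m$ to every component of a link. Disjoint union with threaded links makes $\Kz(Y)$ a $\Ke(Y)$-module \cite{BW,Le1}.

Write $G=\mathrm{SL}_2\C$. The algebra $\Ke(X)$ is the ring of $G$-invariant functions on the scheme $\Hom(\pi_1X,G)$, and a knot corresponds to its trace function up to sign \cite{Bu,PS}. For $\epsilon=1$ this identification uses a spin structure \cite{Ba}. A maximal ideal is {\bf central} if it comes from a representation with values in $\{\pm1\}$. Equivalently, its character takes only the values $\pm2$.

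The Jones--Wenzl idempotents on at most $m-1$ strands are defined at $\zeta$. A skein is {\bf negligible} if it is a linear combination of diagrams containing the idempotent on $m-1$ strands. Let $\Kb(Y)$ be the quotient of $\Kz(Y)$ by the negligible skeins. We have $\Kb(S^3)=\C$.

There are two symmetries, each of which multiplies every link by a sign. Both commute with threading, because $T_m$ is odd. Both preserve negligible skeins, because all crossingless fillings of a box receive the same sign.

The first is Barrett's isomorphism $\Kz(X)\cong K_{-\zeta}(X)$ \cite{Ba}. It allows us to assume, until Section~\ref{cons}, that $n=m$ is odd and $\epsilon=1$. We fix a spin structure on $X$.

The second is the action $L\mapsto(-1)^{h(L)}L$ of $h\in H^1(X;\Z/2)$. It permutes the central ideals transitively, so $\Kz(X)$ and $\Kb(X)$ have the same local structure at all of them (cf.\ \cite[Lemma 4.5]{Ko}).

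Put $v=\zeta^2$ and $\delta_i=(-1)^i(v^{i+1}-v^{-i-1})/(v-v^{-1})$, and define
$$
\omega=\sum_{i=0}^{m-2}\delta_iS_i(z),\qquad
\langle\omega\rangle=\sum_{i=0}^{m-2}\delta_i^2=\frac{-2m}{(v-v^{-1})^2}\ne0 .
$$
Sliding a strand over a component colored by $\omega$ changes a skein by a negligible one \cite[Chapter 13]{Li}.

A meridian around a strand colored $i\le m-2$ acts by $-(v^{i+1}+v^{-i-1})$, which is a root of $S_{m-1}$. Also $(z-\delta_1)\omega$ is a multiple of $S_{m-1}$. Hence a meridian colored by $\omega$ acts by $\langle\omega\rangle$ if $i\in\{0,m-2\}$, and by $0$ otherwise. Since $\delta_{m-2}=1$, equation \eqref{cheb} gives, for any framed knot $J$,
\begin{equation}\label{encircle}
\omega(J)\cup\omega(\text{meridian of }J)\equiv\langle\omega\rangle\big(1-\tfrac12\tau(J)\big)
\end{equation}
modulo negligible skeins.

\begin{prop}\label{reduced}
As a $\Ke(X)$-module, $\Kb(X)\cong\bigoplus_{\fm\ \mathrm{central}}\Ke(X)/\fm$.
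\end{prop}

\begin{proof}
By \eqref{cheb}, $\gamma^2-4$ annihilates $\Kb(X)$ for every knot $\gamma\in\Ke(X)$. Since $\Ke(X)$ is generated by finitely many knots, $\Kb(X)$ is a direct sum of subspaces, each annihilated by one central ideal. By symmetry these subspaces have the same dimension. It suffices to find one of dimension one.

Present $X$ by surgery on a link $J_1\cup\dots\cup J_k\subset S^3$ with even framings \cite{Kap}. Let $J_i'\subset X$ be the dual knots, framed by the meridians of the $J_i$. By the sliding property, adjoining $\bigcup\omega(J_i)$ defines a map $\Psi\colon\Kb(X)\to\Kb(S^3)$. Adjoining $\bigcup\omega(J_i')$ defines a map $\Psi'$ in the other direction. A parallel of $J_i$ is a meridian of $J_i'$, and conversely, so \eqref{encircle} gives
$$
\Psi\Psi'=\langle\omega\rangle^k\prod_i\big(1-\tfrac12\tau(J_i)\big),\qquad
\Psi'\Psi=\langle\omega\rangle^k\prod_i\big(1-\tfrac12\tau(J_i')\big).
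$$
An evenly framed knot equals $-2$ in $K_1(S^3)$, so $\Psi\Psi'\ne0$. Therefore $\Psi'\Psi$ has rank exactly one. As $\Psi'\Psi$ is a scalar on each of the subspaces, one of them has dimension one.
\end{proof}

\section{Algebraic foundations}\label{algebra}

\subsection{Modules over the quantum group}
Let $U$ be Lusztig's divided power quantum group of $\mathfrak{sl}_2$ at $v$. By a $U$-module we mean a locally finite module of type one, that is, a comodule over the quantum coordinate ring $\cO_v(G)$. These modules form a braided tensor category. We write $M^U$ for the invariants of $M$ and $M_U$ for its largest trivial quotient. Both commute with direct limits.

Let $V$ be the two-dimensional module, $\nabla(k)$ its $k$-th quantum symmetric power, and $\sT(k)$ the indecomposable tilting module of highest weight $k$. A finite-dimensional module is {\bf $\nabla$-filtered} if it has a filtration with quotients of the form $\nabla(k)$. The following facts are standard \cite{APW,An,AST}.

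\begin{enumerate}[label=(Q\arabic*),leftmargin=*]
\item Tensor products of $\nabla$-filtered modules are $\nabla$-filtered. Such modules have $H^i(U,-)=0$ for $i>0$, and $\nabla(k)^U=0$ for $k>0$. The surjections $V^{\otimes k}\to\nabla(k)$ and $\sT(k)\to\nabla(k)$ have $\nabla$-filtered kernels. Tilting modules are closed under tensor products and extensions. The space $\Hom_U(V^{\otimes l},V^{\otimes k})$ is spanned by Temperley--Lieb diagrams.
\item For $k\le m-1$ the module $\sT(k)=\nabla(k)$ is simple, and it is the image of the Jones--Wenzl idempotent. The indecomposable projectives are the $\sT(k)$ with $k\ge m-1$, and they are also injective. The tensor product of a projective with a finite-dimensional module is projective. The module $P=\sT(2m-2)$ is both the projective cover and the injective hull of $\C$. It is a summand of $\sT(m-1)\otimes V^{\otimes(m-1)}$.
\item The modules killed by the elements $E$, $F$ and $K-1$ of $U$ are the rational $G$-modules, with weights multiplied by $m$. In particular they are semisimple.
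\item With the adjoint action, $\cO_v(G)$ has an increasing filtration with successive quotients $\nabla(k)\otimes\nabla(k)$, for $k=0,1,2,\dots$.
\end{enumerate}

Call a module $M$ {\bf good} if $H^i(U,W\otimes M)=0$ for all $i>0$ and all $\nabla$-filtered $W$. Direct limits and direct summands of good modules are good. So is the cokernel of an injection between good modules. If $M$ is good and $W$ is a summand of a union of $\nabla$-filtered modules, then $W\otimes M$ is good.

\subsection{The norm map}
The next construction is the analogue for $U$ of the norm map in the Tate cohomology of a finite group. Fix nonzero morphisms $\iota\colon\C\to P$ and $\pi\colon P\to\C$.

\begin{lemma}\label{norm}
There is a natural map $\nu_M\colon M_U\to M^U$ with the following properties.
\begin{enumerate}
\item Its image consists of the morphisms $\C\to M$ that factor through $\iota$, or equivalently through some finite-dimensional projective.
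\item It is bijective if $M$ is a finite-dimensional projective, and zero if $M$ is a $G$-module. It always kills the image of $M^U\to M_U$.
\item A short exact sequence $0\to M'\to M\to M''\to0$ gives an exact sequence
$\ker\nu_{M'}\to\ker\nu_M\to\ker\nu_{M''}\to\coker\nu_{M'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $\Hom_U(P,M)\to\Hom_U(P,M_U)=M_U$ is onto because $P$ is projective. We define $\nu_M$ on the class of $\phi\colon P\to M$ to be $\phi\iota(1)$. If $\phi\iota\ne0$, then $\phi$ is injective, and therefore split. In that case $\pi$ extends to $M$, so the class of $\phi$ in $M_U$ is nonzero. This shows that $\nu_M$ is well defined.

Since projectives are injective, any morphism from $\C$ to a projective factors through $\iota$. This gives (1).

For an indecomposable projective other than $P$, both $M_U$ and $M^U$ vanish, and $\nu_P$ is visibly bijective. The module $P$ does not embed in a semisimple module, so $\nu$ vanishes on $G$-modules. Naturality for morphisms $\C\to M$ gives the last claim of (2). Part (3) is the snake lemma.
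\end{proof}

\begin{lemma}\label{kernorm}
For $M=\cO_v(G)^{\otimes g}$ with the adjoint action, $\ker\nu_M$ is the image of $M^U\to M_U$.
\end{lemma}

\begin{proof}
The statement holds for tilting modules, since an indecomposable one is trivial, nontrivial simple, or projective. Let $\cO'\subset\cO_v(G)$ be the part of the filtration (Q4) with $k\le m-2$. Then $M'=(\cO')^{\otimes g}$ is tilting. By Lemma~\ref{norm}(3), it suffices to show that $\nu$ is injective on $M/M'$.

That module is a union of iterated extensions of modules
$$N=W\otimes\nabla(k)\otimes\nabla(k),$$
where $k\ge m-1$ and $W$ is $\nabla$-filtered. So it suffices to treat $N$. Let $\nabla'$ be the kernel of $\sT(k)\to\nabla(k)$. Put $N'=W\otimes\nabla(k)\otimes\nabla'$ and $N''=W\otimes\nabla'\otimes\nabla'$. There are exact sequences
$$
0\to N'\to Q\to N\to0,\qquad 0\to N''\to Q'\to N'\to0
$$
with $Q$ and $Q'$ projective. Since $H^1(U,N'')=0$, every invariant of $N'$ lifts to $Q'$. Hence $\nu_{N'}$ is onto. Lemma~\ref{norm}(3), applied to the first sequence, now gives $\ker\nu_N=0$.
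\end{proof}

\subsection{Equivariant invertible modules}
Let $R$ be a finitely generated commutative algebra with a rational $G$-action, or a localization of such an algebra at invariant elements. Let $\rho$ be a $\C$-point of $\Spec R$ with closed orbit, lying over $\fm\subset R^G$. A subscript $\fm$ means that we invert $R^G-\fm$. Exactness of $G$-invariants gives the following principle.
\begin{equation}\label{sep}
\parbox{0.85\textwidth}{\em An invariant closed subset of $\Spec R$ that does not contain $\rho$ is disjoint from $\Spec R_\fm$.}
\end{equation}

\begin{lemma}\label{descent}
Let $I$ be an invertible $R$-module with a compatible $U$-action. Then $I$ is a $G$-module. If the stabilizer of $\rho$ acts trivially on the fiber of $I$ at $\rho$, then $I_\fm$ has an invariant generator over $R_\fm$.
\end{lemma}

\begin{proof}
The elements $E$, $F$ and $K$ act $R$-linearly, so they act by elements of $R$ and commute. The relations $KEK^{-1}=v^2E$ and $KFK^{-1}=v^{-2}F$ force $E=F=0$. The relation for $[E,F]$ then gives $K^2=1$. As $K^m=1$ and $m$ is odd, $K=1$. Now apply (Q3).

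Under the hypothesis on the stabilizer, $I$ has a nowhere vanishing invariant section on the orbit of $\rho$. Lift it to an element of $I^G$, and apply \eqref{sep} to the zero locus of the lift.
\end{proof}

\section{Stated skein modules and Heegaard splittings}\label{heegaard}

\subsection{Review of stated skein modules}
A {\bf marking} of a three-manifold $Y$ is one oriented interval in its boundary. The stated skein module $\cS(Y)$ is spanned by framed tangles that end on the marking, with a sign at each endpoint \cite{Le2,CL1,CL2}. We take $\zeta^{1/2}$ to have odd order. For a connected surface $\Sigma$ with a marked boundary point, $\cS(\Sigma)=\cS(\Sigma\times[0,1])$ is an algebra. We use the following known results.

\begin{enumerate}[label=(S\arabic*),leftmargin=*]
\item \cite{Le2,CL1} The space $\cS(Y)$ is a $U$-module, and stacking is $U$-linear. A tangle with $k$ endpoints defines a morphism $V^{\otimes k}\to\cS(Y)$, compatibly with Temperley--Lieb diagrams. Filter $\cS(\Sigma)$ by the number of endpoints. The lowest term is $\Kz(\Sigma\times[0,1])$. The $k$-th quotient is a sum of copies of $\nabla(k)$, one for each simple diagram with $k$ endpoints, and that diagram induces the surjection $V^{\otimes k}\to\nabla(k)$.

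\item \cite{CL1,CL2} For an embedded loop $c$ based at the marked point, let $\cA_c$ be the algebra of an annular neighborhood of $c$. It is the transmutation of $\cO_v(G)$, and as a $U$-module it is $\cO_v(G)$ with the adjoint action. Filling the annulus induces the counit $\varepsilon\colon\cA_c\to\C$, whose kernel we denote by $\cA_c^+$.

Boundary connected sum along the markings corresponds to tensor product of modules, and for surfaces to braided tensor product of algebras. In particular, if $\Sigma$ is a neighborhood of a bouquet of loops $c_1,\dots,c_r$, listed in any order, then multiplication $\cA_{c_1}\otimes\dots\otimes\cA_{c_r}\to\cS(\Sigma)$ is bijective.

\item \cite{KQ,BL,KM} Given a spin structure on $\Sigma$, the Frobenius map embeds $Z(\Sigma)=\cO(\Hom(\pi_1\Sigma,G))$ in the center of $\cS(\Sigma)$. The embedding is equivariant and natural, and on $Z(\Sigma)^G$ it is $\tau$. The algebra $\cA_c$ is projective of rank $m^3$ over the corresponding subalgebra $Z_c=\cO(G)$ \cite{DL}. If the spin structure extends over a disk bounded by $c$, then $\varepsilon|_{Z_c}$ is evaluation at $1\in G$.

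\item \cite{GaJS}, see also \cite[Section 3]{Ko}. Suppose $\Sigma$ has genus $j$ and one boundary component. Then $\cS(\Sigma)$ is Azumaya of degree $m^{3j}$ over an open subset of $\Spec Z(\Sigma)$ that contains every representation trivial on $\partial\Sigma$.

\item There is an exact sequence of right $\cA_c$-modules and $U$-linear maps
$$
0\to\cA_c\to V^{\otimes2}\otimes\cA_c\to V^{\otimes2}\otimes\cA_c\to\cA_c\xrightarrow{\varepsilon}\C\to0 .
$$
This is Bichon's resolution of the counit of $\cO_v(G)$ by free Yetter--Drinfeld modules \cite{Bi}. Yetter--Drinfeld modules are the same as equivariant modules over the transmutation \cite{Ma}. The identification preserves the underlying comodule, and so it preserves free objects.
\end{enumerate}

\begin{lemma}\label{handlebody}
Let $H$ be a marked handlebody. Then $\cS(H)$ is a union of $\nabla$-filtered modules, $\cS(H)^U=\Kz(H)$, and the image of $\nu_{\cS(H)}$ is the space of negligible skeins.
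\end{lemma}

\begin{proof}
A marked handlebody is a cylinder over a planar surface, so the first two claims follow from (S1) and (Q1).

Next we show that every morphism $\phi\colon V^{\otimes l}\to\cS(H)$ is a linear combination of tangles. Suppose its image lies in the $k$-th term of the filtration. By (Q1), the induced map to $\bigoplus\nabla(k)$ lifts to $\bigoplus V^{\otimes k}$, and the components of the lift are combinations of Temperley--Lieb diagrams. Subtract the corresponding tangles from $\phi$ and induct on $k$.

By Lemma~\ref{norm}(1) and (Q2), an element of $\im\nu$ factors through the summand $\sT(m-1)\otimes V^{\otimes(m-1)}$ of $V^{\otimes(2m-2)}$. By the previous paragraph it is then negligible. Conversely, moving the box of a negligible diagram to the marking factors the diagram through that same projective module.
\end{proof}

\subsection{Attaching the two-handles}
Let $(H,B,F)$ be a Heegaard splitting of $X$ of genus $g$. Remove a disk from $F$ to obtain a marked surface $\Sigma_g$. Choose a standard system of based loops $\alpha_1,\beta_1,\dots,\alpha_g,\beta_g$ such that the $\beta_i$ bound disks in $B$. Let $\Sigma_j$ be a neighborhood of the first $j$ pairs. Let $H_j$ be the union of $H$ with two-handles along $\beta_{j+1},\dots,\beta_g$. Then $\partial H_j$ is the union of $\Sigma_j$ and a disk, and $H_0$ is $X$ minus a ball. Write
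$$
\cD_j=\cS(\Sigma_j),\quad Z_j=Z(\Sigma_j),\quad\cA_j=\cA_{\beta_j},\quad R_j=\cO(\Hom(\pi_1H_j,G)).
$$
Thus $R_{j-1}=R_j\otimes_{Z_{\beta_j}}\C$ and $R_0^G=\Ke(X)$.

Stacking on the boundary makes $\cS(H)$ a left $\cD_g$-module. Define
$$
M_g=\cS(H),\qquad M_{j-1}=M_j/\cA_j^+M_j .
$$
By (S2) we have $\cD_{j-1}\cA_j^+=\cA_j^+\cD_{j-1}$, so each $M_j$ is an equivariant $\cD_j$-module. The module $M_0$ is the stated skein module of $X$ minus a ball \cite{CL2,KM}, so it does not depend on the splitting. Put $\overline\cA_j=\cA_j\otimes_{Z_{\beta_j}}\C$, where $Z_{\beta_j}$ acts on $\C$ by evaluation at $1$.

\begin{prop}\label{rank}
For $0\le j\le g$ the following hold.
\begin{enumerate}
\item The algebra $Z_g$ acts on $M_j$ through $R_j$, and $M_j$ is projective of rank $m^{3j}$ over $R_j$.
\item At a diagonal representation, the weights of the fiber of $M_j$ are symmetric under $k\mapsto-k$.
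\item If $j\ge1$, then $M_j\otimes_{R_j}R_{j-1}$ is projective over $\overline\cA_j$.
\end{enumerate}
\end{prop}

\begin{proof}
The restriction of $\cA_c$ to the diagonal torus of $G$ is a vector bundle graded by weight. Its fiber at $1$ is a $U$-module, and the torus is connected. Hence its fiber at any diagonal matrix has symmetric weights.

For $j=g$, take a second standard system $\alpha_i',\beta_i'$ in which the $\beta_i'$ bound disks in $H$. The $\cA_{\beta_i'}$ act on the empty skein through the counit, and $\cS(H)\cong\bigotimes_i\cA_{\alpha_i'}$. Since $Z_g$ is central, it acts through $R_g=\bigotimes_iZ_{\alpha_i'}$. So (1) and (2) follow from (S3) and the previous paragraph.

Now assume (1) and (2) for some $j\ge1$. Put $R=R_{j-1}$ and $\overline M=M_j\otimes_{R_j}R$. The loop $\partial\Sigma_j$ is trivial in $H_j$. By (S4), $\cD_j\otimes_{Z_j}R$ is therefore Azumaya of degree $m^{3j}$. Since $\overline M$ has rank $m^{3j}$, the action identifies this algebra with $\End_R(\overline M)$. Applying (S2) with $\beta_j$ listed first, we get an isomorphism of left $(\overline\cA_j\otimes R)$-modules
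\begin{equation}\label{morita}
\overline M\otimes_R\overline M^{\,*}\cong\overline\cA_j\otimes_\C Q .
\end{equation}
Here $Q$ is the tensor product of the other $2j-1$ algebras $\cA_c$, with scalars extended to $R$. It is projective of rank $m^{6j-3}$ over $R$.

The module $\overline M^{\,*}$ is a projective generator over $R$. So $\overline M$ is a summand of a finite sum of copies of $\overline\cA_j\otimes Q$, which proves (3).

Dividing \eqref{morita} by the action of $\cA_j^+$ gives $M_{j-1}\otimes_R\overline M^{\,*}\cong Q$. Hence $M_{j-1}$ is projective of rank $m^{3j-3}$. On the fiber at a diagonal representation this isomorphism preserves weights. The formal characters of the fibers of $Q$ and $\overline M^{\,*}$ are symmetric Laurent polynomials, and so is their quotient. This proves (1) and (2) for $j-1$.
\end{proof}

\begin{cor}\label{L}
The module $M_0$ is a $G$-module, and
$$\cL(X):=M_0^U\cong(M_0)_U$$
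is an invertible $\Ke(X)$-module.
\end{cor}

\begin{proof}
The module $M_0$ is invertible over $R_0$. By Lemma~\ref{descent}, it suffices to check that the stabilizer of each representation with closed orbit acts trivially on the fiber.

At an irreducible representation the stabilizer is $\{\pm1\}$. Tangles have an even number of endpoints, so all weights of $M_0$ are even. As $m$ is odd, $-1$ acts trivially. At a diagonal representation the stabilizer is the diagonal torus or $G$. There the one-dimensional fiber has weight zero by Proposition~\ref{rank}(2).
\end{proof}

Let $\cA=\cA_1\cdots\cA_g$ be the algebra of the planar neighborhood of the $\beta_i$. Filling its holes gives a counit $\varepsilon$, with kernel $\cA^+=\sum_i\cA_i^+\cA$. Thus $M_0=\cS(H)/\cA^+\cS(H)$. We write $\mu$ for any of the action maps.

Place the thickened planar surface above $H$ and join the two only along the marking. The result is a marked handlebody $H^+$ with $\cS(H^+)=\cA\otimes\cS(H)$.

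\begin{lemma}\label{slides}
The map $\cS(H)^U=\Kz(H)\to\Kz(X)$ is onto, and its kernel is
$$
\mu\big((\cA^+\otimes\cS(H))^U\big)=\sum_{i=1}^g\mu\big((\cA_i^+\otimes\cS(H))^U\big).
$$
\end{lemma}

\begin{proof}
The maps $\mu$ and $\varepsilon\otimes1$ from $\cS(H^+)$ to $\cS(H)$ are induced by two embeddings $H^+\to H$ that become isotopic in $X$. By Lemma~\ref{handlebody}, the left side is spanned by the differences $\mu(L)-(\varepsilon\otimes1)(L)$, where $L$ is a link in $H^+$. So it maps to zero in $\Kz(X)$.

Conversely, the map is onto and its kernel is spanned by handle slides over the $\beta_i$ \cite{Pr}. A slide over $\beta_i$ is such a difference, for a link $L$ that runs once around $\beta_i$ and misses the other annuli. It therefore lies in the $i$-th term on the right. The right side is clearly contained in the left side.
\end{proof}

\section{The skein module and the invertible module}\label{exact}

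We now state the main theorem.

\begin{theorem}\label{main}
Let $\zeta$ be a primitive $n$-th root of unity with $n>2$ and $4\nmid n$. Let $X$ be a closed connected oriented three-manifold, and let $\fm$ be a maximal ideal of $\Ke(X)$.
\begin{enumerate}
\item If $\fm$ is not central, or if $b_1(X)\le1$, then $\Kz(X)_\fm$ is free of rank one over $\Ke(X)_\fm$.
\item If $\fm$ is central and $b_1(X)\ge2$, then $\dim_\C\Kz(X)/\fm\Kz(X)=2$ and $\Kz(X)_\fm$ is not free.
\end{enumerate}
\end{theorem}

The proof has two parts. The modules $\cL(X)$ and $\Kz(X)$ are obtained from the same map $\cA^+\otimes\cS(H)\to\cS(H)$, the first by taking coinvariants and the second by taking invariants. In this section we compare them using the norm map. That settles the non-central characters and the case $b_1(X)\ge2$. In the next section we show that, near the trivial character, taking invariants commutes with attaching homologically independent two-handles. This reduces the cases $b_1(X)=0$ and $b_1(X)=1$ to $S^3$ and $S^1\times S^2$.

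\begin{theorem}\label{sequence}
There is an exact sequence of $\Ke(X)$-modules
$$
\Kb(X)\xrightarrow{\ a\ }\cL(X)\xrightarrow{\ b\ }\Kz(X)\longrightarrow\Kb(X)\longrightarrow0 .
$$
\end{theorem}

\begin{proof}
Put $M=\cS(H)$ and $N=\cA^+\otimes M$. Coinvariants are right exact. Together with Lemma~\ref{slides}, this gives a commutative diagram with exact rows, which defines $b$:
$$
\begin{CD}
N_U@>\mu>>M_U@>>>\cL(X)@>>>0\\
@V\nu VV@V\nu VV@VbVV\\
N^U@>\mu>>M^U@>>>\Kz(X)@>>>0 .
\end{CD}
$$
The map $M^U\to M_0^U$ kills $\mu(N^U)$, so it induces $a\colon\Kz(X)\to\cL(X)$. All of these maps are linear over $Z_g^G$, which surjects onto $\Ke(X)$.

Every negligible diagram in $X$ can be isotoped into $H$. By Lemma~\ref{handlebody}, the cokernel of $b$ is therefore $\Kb(X)$. Since $M_0$ is a $G$-module, $\nu_{M_0}=0$, and hence $ab=0$. So $a$ factors through $\Kb(X)$. Lemma~\ref{norm}(2) also gives $ba=0$. It remains to show that $\ker b\subset\im a$.

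Let $e=\prod_i\omega(\beta_i)/\langle\omega\rangle\in\cA^U$, where the closed curves $\beta_i$ are drawn parallel to the holes. Then $\varepsilon(e)=1$. By the sliding property, the map $\Kz(H^+)\to\Kb(H^+)$ given by $y\mapsto ey$ kills the handle slides over these curves. So it factors through the skein module of $H^+$ with its holes filled, that is, through $\varepsilon\otimes1$.

Consequently $ey$ is negligible in $H^+$ for every $y\in N^U$. Since $N$ is a direct summand of $\cS(H^+)$ and contains $ey$, Lemma~\ref{handlebody} shows that
\begin{equation}\label{ey}
eN^U\subset\nu(N_U).
\end{equation}

Let $x\in M_U$ represent an element of $\ker b$, so that $\nu x=\mu y$ for some $y\in N^U$. By \eqref{ey} we can write $ey=\nu y'$ with $y'\in N_U$. Put $x'=ex-\mu y'$. Then $\nu x'=e\mu y-\mu(ey)=0$. Because $e-1\in\cA^+$, the elements $x$ and $x'$ have the same class in $\cL(X)$. By (S2) we have $M\cong\cO_v(G)^{\otimes g}$, so Lemma~\ref{kernorm} shows that $x'$ comes from $M^U$. Its class therefore lies in $\im a$.
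\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof}

\subsection{Non-central characters, and the case $b_1(X)\ge2$}
If $\fm$ is not central, then $\Kb(X)_\fm=0$ by Proposition~\ref{reduced}. So $b$ is an isomorphism at $\fm$, and $\Kz(X)_\fm$ is free of rank one.

Let $\fm$ be central, and write $A=\Ke(X)_\fm$. Theorem~\ref{sequence} gives an exact sequence
\begin{equation}\label{local}
\C\longrightarrow A\xrightarrow{\ b\ }\Kz(X)_\fm\longrightarrow\C\longrightarrow0 .
\end{equation}
Hence $\Kz(X)_\fm$ is nonzero, is generated by two elements, and has support $\Spec A$. The diagonal characters through $\fm$ form a family of dimension $b_1(X)$, so $\dim A\ge b_1(X)$.

Suppose that $\Kz(X)_\fm\cong A/J$ is cyclic. The kernel of its map to $\C$ is then the maximal ideal of $A/J$. By \eqref{local} this ideal is principal. Krull's theorem gives $\dim A=\dim A/J\le1$, and so $b_1(X)\le1$.

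For $b_1(X)\ge2$, the fiber at $\fm$ therefore has dimension two. The module is not free at $\fm$, because it has rank one at the non-central characters in every neighborhood of $\fm$. This proves part (2).

\subsection{Homologically independent handles}
By the symmetry of Section~\ref{skein}, we may now take $\fm$ to be the trivial character. We also write $\fm$ for its preimages in $Z_g^G$ and in the $R_j^G$. For an equivariant $\cD_j$-module $M$, put
$$
\sK_j(M)=M^U\Big/\sum_{i\le j}\mu\big((\cA_i^+\otimes M)^U\big).
$$

\begin{prop}\label{independent}
If $\beta_{h+1},\dots,\beta_g$ are linearly independent in $H_1(H;\Q)$, then $\Kz(X)_\fm\cong\sK_h((M_h)_\fm)$.
\end{prop}

\begin{proof}
We show by descending induction on $j\ge h$ that $(M_j)_\fm$ is good and that $\sK_j((M_j)_\fm)=\Kz(X)_\fm$. For $j=g$ this follows from Lemmas~\ref{handlebody} and~\ref{slides}, since localization is a direct limit. Assume it for some $j>h$, and write $M=(M_j)_\fm$ and $M'=(M_{j-1})_\fm$.

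Consider the map $\Spec R_g=G^g\to G^{g-j+1}$ given by the holonomies of $\beta_j,\dots,\beta_g$. By linear independence, it is smooth at the trivial representation. By \eqref{sep}, it is smooth on $\Spec(R_g)_\fm$. After base change, $(R_j)_\fm$ is flat over $Z_{\beta_j}$. So is $M$, by Proposition~\ref{rank}(1).

Since $\cA_j$ is also flat over $Z_{\beta_j}$, change of rings gives
$$
\Tor_i^{\cA_j}(\C,M)=\Tor_i^{\overline\cA_j}\big(\C,M\otimes_{R_j}R_{j-1}\big).
$$
This vanishes for $i>0$ by Proposition~\ref{rank}(3). Tensoring the resolution (S5) with $M$ therefore yields an exact sequence of $U$-modules
$$
0\to M\to V^{\otimes2}\otimes M\to V^{\otimes2}\otimes M\xrightarrow{\ d\ }M\to M'\to0 .
$$
Working from the left, we see that $\ker d$, $\im d=\cA_j^+M$ and $M'$ are good.

It follows that $M^U\to(M')^U$ is onto, with kernel
$$(\cA_j^+M)^U=d\big((V^{\otimes2}\otimes M)^U\big).$$
As $d$ factors through $\mu\colon\cA_j^+\otimes M\to M$, this kernel equals $\mu((\cA_j^+\otimes M)^U)$. For $i<j$ the module $\cA_i^+\otimes\cA_j^+M$ is good, so $(\cA_i^+\otimes M)^U\to(\cA_i^+\otimes M')^U$ is onto. Hence $\sK_j(M)=\sK_{j-1}(M')$.
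\end{proof}

\subsection{The case $b_1(X)=0$}
Here all the $\beta_i$ are independent in $H_1(H;\Q)$. Proposition~\ref{independent} with $h=0$ gives
$$\Kz(X)_\fm\cong(M_0)_\fm^U=\cL(X)_\fm,$$
which is free of rank one.

Moreover, the holonomy map $G^g\to G^g$ of the $\beta_i$ is \'etale at the trivial representation. That representation is thus a reduced isolated point of $\Spec R_0$. By \eqref{sep}, $\Ke(X)_\fm=\C$.

\subsection{The case $b_1(X)=1$}
We start with the model. The relations used here are of the kind found by Hoste and Przytycki \cite{HP}.

\begin{lemma}\label{model}
The empty link generates $\Kz(S^1\times S^2)$ over $\Ke(S^1\times S^2)$.
\end{lemma}

\begin{proof}
Split $S^1\times S^2$ into two solid tori. Its skein module is spanned by the elements $e_k=S_{k-1}(z)$, $k\ge1$, where $z$ is the core of the first solid torus.

The meridian acts on $e_k$ by $-(v^k+v^{-k})$, and it bounds a disk in the second solid torus. So $e_k=0$ unless $k\equiv\pm1\pmod m$.

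The $(1,1)$-curve, for a suitable choice of orientations, acts by
$$e_k\mapsto-\zeta^{1+2k}e_{k+1}-\zeta^{1-2k}e_{k-1}.$$
Pushed into the second solid torus, it is the longitude with one extra twist. So it also acts as $-\zeta^{\pm3}z$. Take $k=lm$ with $l\ge1$. Since $\zeta^4\ne1$, comparing the two expressions gives $e_{lm+1}+e_{lm-1}=0$. Therefore
$$
T_l(\tau(z))\,e_1=T_{lm}(z)\,e_1=e_{lm+1}-e_{lm-1}=\pm2e_{lm\pm1},
$$
and $e_1$ generates.
\end{proof}

Now let $b_1(X)=1$. Slides among the disks of $B$ realize every change of basis of $\bigoplus_i\Z\beta_i$. We may therefore assume that $\beta_1=0$ in $H_1(H;\Z)$. Then $\beta_2,\dots,\beta_g$ are independent, and Proposition~\ref{independent} gives
\begin{equation}\label{one}
\Kz(X)_\fm\cong\sK_1((M_1)_\fm).
\end{equation}

The curve $\beta_1$ bounds a surface in $H$ and a disk in $B$. Their union is dual to a homomorphism $h\colon\pi_1X\to\Z$ with $h(\alpha_1)=1$. In particular, $\alpha_1,\beta_2,\dots,\beta_g$ is a basis of $H_1(H;\Q)$. So the map $\Spec R_1\to G$, $\rho\mapsto\rho(\alpha_1)$, is \'etale at the trivial representation.

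This map has the equivariant section $x\mapsto(\gamma\mapsto x^{h(\gamma)})$. A section of an \'etale map is an open immersion. By \eqref{sep}, $(R_1)_\fm$ is therefore the localization $R$ of $\cO(G)$ at the invariant functions that do not vanish at $1$. The map $Z_1\to R$ is given by $(\alpha_1,\beta_1)\mapsto(x,1)$. In particular, $\Ke(X)_\fm=R^G$ is a discrete valuation ring.

Let $M^0=\cD_1/\cD_1\cA_1^+$. This is the stated skein module of the solid torus in which $\beta_1$ bounds a disk. By Lemma~\ref{slides}, $\sK_1(M^0)=\Kz(S^1\times S^2)$.

Both $M^0_\fm$ and $(M_1)_\fm$ are modules over the Azumaya algebra $\cD_1\otimes_{Z_1}R$, and both are projective of rank $m^3$ over $R$. By Morita theory,
$$
I=\Hom_{\cD_1}\big(M^0_\fm,(M_1)_\fm\big)=\{y\in(M_1)_\fm:\cA_1^+y=0\}
$$
is an invertible $R$-module, and any generator of $I$ is an isomorphism.

The second description shows that $I$ is a $U$-submodule of $(M_1)_\fm$. The group $G$ has no nontrivial one-dimensional representation, so Lemma~\ref{descent} provides an invariant generator of $I$. This generator is an isomorphism $M^0_\fm\cong(M_1)_\fm$ that is both $\cD_1$-linear and $U$-linear. With \eqref{one}, we obtain
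$$
\Kz(X)_\fm\cong\Kz(S^1\times S^2)_\fm
$$
as $R^G$-modules. This module is cyclic by Lemma~\ref{model}, and it has rank one by \eqref{local}. Hence it is free of rank one. This completes the proof of Theorem~\ref{main}. \qed

\section{Consequences and open questions}\label{cons}

In this section $n$ may again be even.

\subsection{Finite character varieties}

\begin{theorem}\label{finite}
If $X$ is a rational homology sphere, then $\Kz(X)_\fm\cong\C$ at every central character $\fm$. If the character variety of $X$ is finite, then $\Kz(X)\cong\Ke(X)$ as $\Ke(X)$-modules.
\end{theorem}

\begin{proof}
The first statement was proved in Section~\ref{proof}. If the character variety is finite, then $b_1(X)=0$ and $\Ke(X)$ is Artinian. An invertible module over an Artinian ring is free.
\end{proof}

In particular, the inequality $\dim\Kz(X)\ge\dim\Ke(X)$ of \cite{FFK} is an equality. Also, $\Kz(X)$ is finite-dimensional only if the character variety is finite, because it has full support.

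Following \cite{DKS}, call $X$ {\bf tame} if $K(X)\otimes\Q$ is a direct sum of cyclic $\Q[q^{\pm1}]$-modules and has no $\Phi_{2k}$-torsion for some odd $k$. Here $\Phi_l$ is the $l$-th cyclotomic polynomial.

\begin{cor}
If $X$ is tame, then $K(X)\otimes\Q$ has no $\Phi_l$-torsion for any $l$ that is not divisible by $4$.
\end{cor}

\begin{proof}
The free rank $r$ is finite by \cite{GuJS}. At a primitive $l$-th root of unity, the dimension of the skein module is $r$ plus the number of cyclic summands with $\Phi_l$-torsion. For $l=2k$ this dimension is $r$, so the character variety is finite. By Theorem~\ref{finite} and Barrett's isomorphism, the dimension is the same for all $l$ not divisible by $4$.
\end{proof}

The next consequence was anticipated in \cite{Kit}.

\begin{cor}
Let $E$ be a knot exterior such that $K(E)\otimes\Q$ is finitely generated over the skein algebra of $\partial E$, for instance the exterior of a two-bridge knot. For all but finitely many slopes $r$, the Dehn filling $E(r)$ satisfies
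$$\dim_{\Q(q)}K_q(E(r))=\dim_\C K_{-1}(E(r)).$$
\end{cor}

\begin{proof}
Kitaeff \cite{Kit} proves that, for all but finitely many $r$, the left side is finite and equals $\dim\Kz(E(r))$ for almost all $\zeta$ of order $2\bmod4$. The character variety is then finite, and Theorem~\ref{finite} applies.
\end{proof}

\subsection{Skein modules that are not line bundles}\label{example}

\begin{cor}\label{split}
If $\Ke(X)$ has depth at least two at the central characters, then $\Kz(X)\cong\cL(X)\oplus\Kb(X)$.
\end{cor}

\begin{proof}
The hypothesis gives $\Ext^i(\Kb(X),\cL(X))=0$ for $i=0,1$. Apply Theorem~\ref{sequence}.
\end{proof}

For $X=(S^1\times S^2)\#(S^1\times S^2)$ the fundamental group is free of rank two. So $\Ke(X)=\C[x,y,z]$, and
$$
\Kz(X)\cong\C[x,y,z]\oplus\C^4 .
$$
The character scheme is smooth, so this contradicts \cite[Theorem 1.1]{Ko}. The proof there relies on the claim \cite[Theorem 1.2(1)]{Ko} that $\Kz(X)$ injects into the stated skein module of $X$ minus a ball. That map is our $a$, and it kills every negligible skein. It can be injective only when all characters are central.

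\begin{rem}
The presence of torsion in this example can be checked without Theorem~\ref{sequence}. Take $n$ odd, and let $\gamma_1,\gamma_2$ be the generating knots on the two sides of the separating sphere. Let two strands colored $\sT(m-1)$ cross the sphere. Sliding one of them around the sphere shows that the full twist on the pair may be replaced by the identity.

On the summand $P$ of $\sT(m-1)^{\otimes2}$, the twist is well known to be $1+c\,\iota\pi$ with $c\ne0$. The morphism $\iota\pi$ is a nonzero multiple of the cap followed by the cup. Hence any skein containing $S_{m-1}(\gamma_1)\cup S_{m-1}(\gamma_2)$ vanishes. By \eqref{cheb}, the empty link is annihilated by $(\gamma_1^2-4)(\gamma_2^2-4)$. But the empty link is nonzero, since the map $\Psi$ of Proposition~\ref{reduced} for the zero-framed unlink sends it to $\langle\omega\rangle^2$.
\end{rem}

\subsection{What is not covered}

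\begin{rem}
We have not treated roots of unity of order divisible by $4$, and Theorem~\ref{finite} does not extend to them. Mroczkowski \cite{Mr} presents $K(\mathbb RP^3\#\mathbb RP^3)$ as the sum of a free module of rank two and a quotient of $\Z[q^{\pm1}][t]$. There is one relation for each $k\ge2$. It equates $(q^{k+1}+q^{-k-1})Q_k(t)$ with an element of the span of $1$ and $t$, where $Q_k$ is monic of degree $k$. If $4\mid n$, infinitely many of these coefficients vanish at $\zeta$. The skein module is then infinite-dimensional, although there are only four characters.
\end{rem}

\begin{rem}
Theorems~\ref{main} and~\ref{sequence} show that $a$ is an isomorphism at the central characters when $b_1(X)=0$, and is zero when $b_1(X)=1$. When $b_1(X)\ge2$, it is zero unless the central characters are embedded points of the character scheme. In particular it is zero if the scheme is reduced. We do not know whether $a$ vanishes for every $X$ with $b_1(X)\ge2$. Nor do we know when the resulting extension splits, beyond Corollary~\ref{split}, or whether $\cL(X)$ can be nontrivial in the Picard group.
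\end{rem}

\end{document}
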